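# One-bit quantization at the entropy limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bandlimited signal of amplitude at most $\mu<1$ is to be approximated uniformly by low-pass filtering a train of $\pm1$ pulses, with $\lambda$ pulses per Nyquist interval. Krahmer and Ward showed that the error is at least $2^{-(h+o(1))\lambda}$, where $h$ is the binary entropy of $(1+\mu)/2$. The best known construction gives $2^{-0.102\lambda}$ for small $\mu$. We prove that the entropy bound is attained, for every amplitude, by one fixed clock that can be taken arbitrarily close to uniform. For the exactly uniform clock, we prove that the bound is asymptotically sharp as $\mu\to1$ and as the alphabet grows. We also raise $0.102$ to $0.296$ and obtain the optimal order $e^{-c\lambda^d}$ in dimension $d$.

## 1. The problem and the results

Güntürk and Li [10] use noise shaping to approximate functions by $\pm1$ combinations of Bernstein polynomials, and they observe that their rate falls short of the entropy bound. The underlying question is whether signed sums of nearly identical, heavily overlapping bumps can be as efficient as an arbitrary binary code. We study this question in the bandlimited model, where their method originates (see [2, 5, 8, 12]).

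Let $\mathcal B_\mu$, $0<\mu<1$, be the set of functions $f:\mathbb R\to[-\mu,\mu]$ with spectrum in $[-\pi,\pi]$. An *alphabet* is a finite set $\mathcal A=-\mathcal A\subset[-1,1]$ containing $\pm1$. A *clock* is a real sequence $T=(t_n)_{n\in\mathbb Z}$ with $t_n-n$ bounded. A *kernel* is a real Schwartz function $\varphi$ with $\int\varphi=1$. It is a *$\kappa$-kernel*, $\kappa>1$, if $\hat\varphi=1$ on $[-\pi,\pi]$ and $\hat\varphi=0$ outside $[-\kappa\pi,\kappa\pi]$. Put

$$E(\lambda)=\sup_{f\in\mathcal B_\mu}\ \inf_{q\in\mathcal A^{\mathbb Z}}\ \sup_{t\in\mathbb R}\Big|f(t)-\frac1\lambda\sum_nq_n\varphi\Big(t-\frac{t_n}\lambda\Big)\Big|,\qquad \rho_T(\mu)=\sup_\varphi\liminf_{\lambda\to\infty}\frac{-\log E(\lambda)}\lambda .$$

Logarithms are natural. Let $H(\mu)$ be the largest entropy of a distribution on $\mathcal A$ with mean $\mu$. For $\mathcal A=\{\pm1\}$,

$$H(\mu)=-p\log p-(1-p)\log(1-p),\qquad p=(1-\mu)/2.$$

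### Previous results

For the uniform clock $T=\mathbb Z$, Daubechies and DeVore [5] obtained superpolynomial decay, and Güntürk [8] obtained exponential decay. The best exponent I know of is due to Deift, Güntürk and Krahmer [7]. For one bit and integer $\sigma$,

$$\rho_{\mathbb Z}(\mu)\ge \frac{\pi}{e^2\sigma}\qquad\text{if }\cosh(\pi/\sqrt\sigma)<2-\mu.\tag{1}$$

This is $0.102\log2$ for small $\mu$, and $O(p)$ as $\mu\to1$. With $L$ levels, the largest fraction of $\log L$ they obtain is $0.171$. In the other direction, Krahmer and Ward [12] proved $\rho_{\mathbb Z}\le H$ for one bit.

Near-optimal rates are known if one replaces the low-pass decoder [3], re-encodes the bit stream [6], or works in a statistical model [16].

### New results

**Theorem 1.** Fix an alphabet and $0<\delta\le1$.

(a) For every clock, kernel and $\mu$, we have $E(\lambda)\ge e^{-(H(\mu)+o(1))\lambda}$.

(b) There is a clock with $0\le t_n-n\le\delta$ such that, for every $\mu$, every $\kappa>1$ and every $\kappa$-kernel,
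$$E(\lambda)\le e^{-(H(\mu)/\kappa-o(1))\lambda}.$$
In particular, **$\rho_T(\mu)=H(\mu)$ for all $\mu\in(0,1)$.**

(c) If the $t_n-n$ are independent and uniform on $[0,\delta]$, then almost surely the bound in (b) holds with the supremum restricted to $|t|\le2^{\lambda^2}$.

The clock in (b) does not depend on the signal, the amplitude, the kernel or $\lambda$. So at small amplitude, identical $\pm1$ pulses and an ordinary low-pass filter give error $2^{-(1-\varepsilon)\lambda}$. Part (a) is an adaptation of [12].

**Theorem 2.** Let $T=\mathbb Z$.

(a) For one bit and small $p=(1-\mu)/2$,
$$\rho_{\mathbb Z}(\mu)\ge p\big(\log\tfrac1p-\log\log\tfrac1p-C\big).$$
Hence $\rho_{\mathbb Z}(\mu)/H(\mu)\to1$ as $\mu\to1$.

(b) For $L$ equally spaced levels and large $L$, $\rho_{\mathbb Z}(\mu)\ge\log L-\log\log L-C_\mu$. Hence $\rho_{\mathbb Z}(\mu)/H(\mu)\to1$ as $L\to\infty$.

(c) For one bit, under the condition in (1), $\rho_{\mathbb Z}(\mu)\ge\pi^2/(8\sigma)$. In particular, $\rho_{\mathbb Z}(\mu)>0.296\log2$ for $\mu\le0.058$.

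(d) The lower bounds in (b) and (c) hold in every dimension $d$. Here spectra lie in $[-\pi,\pi]^d$, the reconstruction is $\lambda^{-d}\sum_{n\in\mathbb Z^d}q_n\varphi(t-n/\lambda)$, and $-\log E$ is divided by $\lambda^d$.

For comparison with (d), running a one-dimensional scheme along lines gives only $e^{-c\lambda}$. The lack of multidimensional one-bit schemes is discussed in [11, §5.3].

**What is not proved.** I do not determine $\rho_{\mathbb Z}(\mu)$ for a fixed alphabet and amplitude. Also, the encoder in Theorem 1 searches exhaustively over blocks of length $O(\lambda^2)$, so it is not efficient.

**Method.** A sparse set of pulses first reduces the error to $e^{-c_0\lambda}$ with $c_0$ small (§3). We then show that the words on a block of length $K\lambda^2$ approximate every target near one particular word, with nearly all the precision that their entropy allows (§4, §5).

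This resembles the random subset sum theorems [1, 14]. Here, however, each vector has only one random parameter, the dimension grows, and we need the exact threshold. We use Fourier inversion, in the spirit of [13], and a high moment to reach all targets at once.

## 2. Proof of Theorem 1(a)

Fix $0<\mu'<\mu$ and $a>1$. Take a real Schwartz function $\psi$ with spectrum in $[-\pi,\pi]$, $\psi(0)=1$, and $\psi(aj)=0$ for integers $j\ne0$. For a small $c>0$ independent of $X$, all functions

$$f(t)=\frac{\mu+\mu'}2+\sum_{0\le aj\le X}z_j\psi(t-aj),\qquad |z_j|\le c,$$

take values in $[\mu',\mu]$.

Suppose $E(\lambda)<\varepsilon=e^{-\alpha\lambda}<\mu'$. Taking $z_j\in4\varepsilon\mathbb Z$ gives at least $(c/4\varepsilon)^{X/a}$ signals that are $4\varepsilon$-separated on $[0,X]$. Their codewords must be distinct on $-R\le n\le\lambda X+R$, for some $R$ independent of $X$.

Integrating the reconstruction over $[0,X]$ shows that these words have mean at least $\mu'-\varepsilon-o(1)$ as $X\to\infty$. At most $e^{NH(v)}$ words of length $N$ have mean at least $v\ge0$. Therefore

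$$a^{-1}\big(\alpha\lambda+\log(c/4)\big)\le\lambda H(\mu'-\varepsilon).$$

Let $\lambda\to\infty$, and then $a\to1$ and $\mu'\to\mu$. ∎

## 3. A coarse approximation

From now on, time is measured in clock periods. Write $y(t)=f(t/\lambda)$ and $\varphi_\lambda(s)=\lambda^{-1}\varphi(s/\lambda)$. Let $\mathcal T_\lambda$ be the space of real Schwartz functions with spectrum in $[-\kappa\pi/\lambda,\kappa\pi/\lambda]$. For a $\kappa$-kernel, the error at time $t/\lambda$ is

$$\int yP-\sum_nq_nP(t_n),\qquad P=\varphi_\lambda(t-\cdot)\in\mathcal T_\lambda.\tag{2}$$

Fix a real even $\Theta$ with $\hat\Theta\in C_c^\infty$ and $\hat\Theta=1$ on $[-\kappa\pi,\kappa\pi]$. For large $\lambda$, every $F\in\mathcal T_\lambda$ satisfies

$$F=F*\Theta_\lambda,\qquad F(s)=\sum_nF(n)\Theta_\lambda(s-n).\tag{3}$$

Divide $\mathbb Z$ into *cells* $\{bl,\dots,bl+b-1\}$.

**Lemma 3.** Fix $b\ge2$, $\kappa>1$ and $S\in[\mu b,b]$. There is $c_0>0$ such that the following holds for all large $\lambda$, all clocks with $0\le t_n-n\le1$, and all $f\in\mathcal B_\mu$.

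There are signs $s_l$ such that, whenever $c\in[-1,1]^{\mathbb Z}$ has sum $s_lS$ on cell $l$ for every $l$, one can find signs $q_{bl}$ and reals $|x_n|\le e^{-c_0\lambda}$ with

$$\int yP=\sum_nc_nP(t_n)+\sum_lq_{bl}P(t_{bl})+\sum_nx_nP'(n)\qquad(P\in\mathcal T_\lambda).$$

*Proof.* Since $|\int_{bl}^{bl+b}y|\le S$, we can choose the $s_l$ so that all sums of $\int_{bl}^{bl+b}y-s_lS$ over intervals of $l$ are bounded by $2S$. Then

$$\int yP-\sum c_nP(t_n)=\int VP',\qquad\|V\|_\infty\le C.$$

Put $a_l=t_{bl}$. By (3), $\int VP'=\int gP$, where $g=-V*\Theta_\lambda'$ has norm at most $C\|V\|_\infty/\lambda$. Moving the mass of $g$ on $[a_l,a_{l+1})$ to $a_l$ gives

$$\int VP'=\sum_lg_lP(a_l)+\int V_1P',\qquad |g_l|,\ \|V_1\|_\infty\le C\|V\|_\infty/\lambda.$$

Iterating, we get $\int VP'=\sum_ly_lP(a_l)$ with $|y_l|\le1/2$.

We quantize $(y_l)$ by Güntürk's scheme [8], adapted to these nodes. For $0\le j\le N$, put

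$$n_j=1+\sigma j^2,\qquad z_j=a_{l+n_j}-a_l,\qquad d_j^l=\prod_{i\ne j}\frac{z_i}{z_i-z_j}.$$

These are Lagrange weights, so $\sum_jd_j^l=1$. Also $z_j/b-\sigma j^2\in[1/2,3/2]$. Hence for $j\ge1$ and $\sigma\ge2$, with $C$ absolute,

$$|d_j^l|\le\frac C{\sigma j^2}\prod_{1\le i\le N,\ i\ne j}\frac{i^2}{|i^2-j^2|}=\frac C{\sigma j^2}\cdot\frac{2\,(N!)^2}{(N-j)!\,(N+j)!}\le\frac{2C}{\sigma j^2}.$$

Fix an integer $\sigma$ so large that $\sum_j\sup_l|d_j^l|\le3/2$. The recursion

$$v_l=y_l+\sum_jd_j^{\,l-n_j}u_{l-n_j},\qquad q_{bl}=\operatorname{sign}v_l\in\{\pm1\},\qquad u_l=v_l-q_{bl}$$

preserves $|u_l|\le1$. By compactness there is a two-sided solution, with either sign allowed when $v_l=0$. For it,

$$\sum_l(y_l-q_{bl})P(a_l)=\sum_lu_l\Big[P(a_l)-\sum_jd^l_jP(a_l+z_j)\Big].$$

The bracket is an interpolation error. It equals $\prod_j(-z_j)/(N+1)!$ times an average of $P^{(N+1)}$ over $[a_l,a_l+z_N]$, with respect to a probability measure independent of $P$. So the right side is $\int P^{(N+1)}d\nu$, where $|\nu|$ gives mass at most $(CN)^N$ to each unit interval.

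By (3), this equals $\sum x_nP'(n)$ with $x_n=\int\Theta_\lambda^{(N)}(s-n)\,d\nu(s)$. Since $|\Theta^{(N)}(s)|\le C^N(1+|s|)^{-2}$, we get $|x_n|\le(CN/\lambda)^N$. Take $N=\lfloor\lambda/(eC)\rfloor$. ∎

## 4. The covering theorem

Index $\mathbb R^m$ by $0,\dots,m-1$, and let $\|\cdot\|$ be the Euclidean norm. Extend a quadratic form $Q$ on $\mathbb R^m$ to tuples $F=(F_1,\dots,F_k)$ by $Q(F)=\sum_\nu Q(F_\nu)$.

Call a positive definite form $Q$ *$r$-admissible* if $Q\le\|\cdot\|^2$ and, for all $k$ and all subspaces $W_0,\dots,W_{m-1}\subset\mathbb R^k$,

$$\det(Q|_{\mathcal N})\ge e^{-2r\dim\mathcal N},\qquad\mathcal N=\{F:F(j)\in W_j\text{ for all }j\}.\tag{4}$$

Informally, $Q$ demands at most $r$ units of information from each site. We will use the following consequence of eigenvalue interlacing: if a positive form is at most $\|\cdot\|^2$, restricting it to a subspace does not decrease its determinant.

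**Proposition 4.** Fix a finite set $\mathcal C\subset\mathbb R^b$, a number $0<r<b^{-1}\log|\mathcal C|$, and constants $C_0,\varepsilon>0$ and $0<\delta\le1$. Let $m$ be a sufficiently large multiple of $b$. Suppose that:

- $Q$ is $r$-admissible on $\mathbb R^m$;
- $\mathcal W=\prod_{l<m/b}s_l\mathcal C\subset\mathbb R^m$ for some signs $s_l$;
- $\mathcal P$ is the space of real polynomials of degree less than $J=\lceil C_0\sqrt m\rceil$, embedded in $\mathbb R^m$ by their values;
- the $t_j$ are independent and uniform on $[j,j+\delta]$.

Then, with probability at least $1-e^{-m}$, there is $c\in\mathcal W$ such that for every $x\in\mathbb R^m$ with $\|x\|\le e^{-\varepsilon\sqrt m}$, some $q\in\mathcal W$ satisfies

$$\Big|\sum_j(q_j-c_j)\int_0^{t_j}F-\sum_jx_jF(j)\Big|\le m\,Q(F)^{1/2}\qquad\text{for all }F\in\mathcal P.\tag{5}$$

The proof uses four classical inequalities.

- *Remez.* If $\deg F\le J$ and $|F|\le1$ on all but a fraction $a\le1/2$ of an interval, then $|F|\le e^{4J\sqrt a}$ on the whole interval.
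- *Coppersmith–Rivlin* [4]. If $\deg F\le J<m$ and $|F|\le1$ at $0,\dots,m-1$, then $|F|\le Ce^{CJ^2/m}$ on $[0,m-1]$. With Remez, this gives $\sup_{[0,m]}|F|\le C\|F\|$ on $\mathcal P$.
- *Van der Corput.* If $\Psi'$ is monotone and $|\Psi'|\ge m$ on an interval, then the integral of $e^{i\Psi}$ over it has modulus at most $4/m$.
- *Kolmogorov–Rogozin.* A sum of $n$ independent copies of a fixed nonconstant random variable, multiplied by nonzero weights, vanishes with probability at most $C/\sqrt n$.

*Proof.* Define $X_q\in\mathcal P$ by $\langle X_q,F\rangle=\sum_jq_j\int_0^{t_j}F$. With $q$ uniform on $\mathcal W$, put

$$\Phi(F)=\mathbb E_qe^{i\langle X_q,F\rangle},\qquad Z(v)=\int_{\mathcal P}\Phi(F)e^{-i\langle v,F\rangle-2Q(F)}\,dF\quad(v\in\mathcal P).$$

Let $|\cdot|_*$ be the norm dual to $Q^{1/2}$ on $\mathcal P$. Gaussian integration gives

$$Z(v)=A\,\mathbb E_qe^{-|X_q-v|_*^2/8},\qquad A=\int_{\mathcal P}e^{-2Q}\le e^{rm+o(m)}.$$

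Thus $Z\ge0$, and

$$Z(v)\ge e^{-m}\quad\Longrightarrow\quad|X_q-v|_*\le m/2\ \text{ for some }q\in\mathcal W.\tag{6}$$

Write $Z=Z_0+Z_1$, where $Z_0$ is the integral over $\|F\|\le\Lambda:=\frac12e^{\varepsilon\sqrt m}$. We will find an even $k$, independent of $m$, such that

$$\mathbb E_t\|Z_1\|_\infty^k\le e^{-2m}.\tag{7}$$

**Step 1: (7) suffices.** By Markov's inequality, $\|Z_1\|_\infty\le e^{-m/k}$ with probability at least $1-e^{-m}$.

For $\|F\|\le m^{-3}$ we have $\langle X_q,F\rangle=O(1/m)$, so $|\Phi(F)|\ge1/2$. Therefore

$$\|Z_0\|_\infty\ge\mathbb E_qZ_0(X_q)=\int_{\|F\|\le\Lambda}|\Phi|^2e^{-2Q}\ge e^{-O(J\log m)}=e^{-o(m)}.$$

Let $|Z_0|$ attain its maximum at $v_0$. Bernstein's inequality gives $\|\nabla Z_0\|\le\Lambda\|Z_0\|_\infty$. So $|Z_0|\ge\frac12\|Z_0\|_\infty$ on the ball of radius $e^{-\varepsilon\sqrt m}$ about $v_0$, and hence $Z\ge e^{-m}$ there.

Apply (6) at $v_0$ to get $c$. Apply it at $v_0$ plus the orthogonal projection of $x$ onto $\mathcal P$ to get $q$. The triangle inequality gives (5).

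**Step 2: expanding the moment.** Until the last line of the proof, $k$ is fixed, and the $O$ and $o$ terms may depend on it.

Define $Y$ like $Z_1$, with $Q$ in place of $2Q$. Then $Y$ is real, and $Z_1$ is the convolution of $Y$ with a Gaussian probability density bounded by $e^{rm}$. Jensen's inequality gives $\|Z_1\|_\infty^k\le e^{rm}\int Y^k$. By Fourier inversion,

$$\mathbb E_t\|Z_1\|_\infty^k\le e^{rm+o(m)}\int_{\mathcal S'}\Big|\mathbb E_t\prod_{\nu=1}^k\Phi(F_\nu)\Big|\,e^{-Q(F)}\,dF.\tag{8}$$

Here $\mathcal S=\{F\in\mathcal P^k:\sum_\nu F_\nu=0\}$ carries its Euclidean measure, and $\mathcal S'\subset\mathcal S$ is the set where every $\|F_\nu\|>\Lambda$.

**Step 3: patterns.** Let $\Sigma\subset\mathbb R^k$ be the finite set of vectors whose entries occur in words of $\pm\mathcal C$. Regard each cell as the real interval $B=[bl,bl+b]$.

Given $F$, call $B$ *irregular* if it contains a root of a nonzero polynomial of the form $\sigma\cdot F\pm m$ or $\sigma\cdot F'$, with $\sigma\in\Sigma$. There are $O(J)$ irregular cells. For these put $W_B=\mathbb R^k$. For a regular cell put

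$$V_B=\operatorname{span}\{\sigma\in\Sigma:|\sigma\cdot F|\le m\text{ on }B\},\qquad W_B=V_B^\perp.$$

Since $\Sigma$ is finite,

$$\operatorname{dist}(F(s),W_B)=O(m)\qquad(s\in B).\tag{9}$$

The *pattern* of $F$ consists of its set of irregular cells and its spaces $W_B$. Adjacent regular cells have the same $W_B$. So there are only $m^{O(J)}=e^{o(m)}$ patterns, and it suffices to bound the contribution of one pattern to (8).

**Step 4: the volume of a pattern.** Let $\mathcal N$ be as in (4), with $W_j=W_B$ for the $b$ sites $j$ of $B$. Let $\Pi$ be the orthogonal projection onto $\mathcal N$. The form

$$\tilde Q(F)=Q(\Pi F)+\|F-\Pi F\|^2$$

is at most $\|F\|^2$ and has determinant at least $e^{-2r\dim\mathcal N}$. By interlacing, the same holds on $\mathcal S$.

For $F$ with the given pattern, (9) gives $\tilde Q(F)\le2Q(F)+O(m^3)$. Hence $Q(F)\ge\tilde Q(F)/(2m^3)-O(1)$, and

$$\int_{\text{pattern}}e^{-Q}\le m^{O(J)}e^{r\dim\mathcal N}=e^{o(m)}\prod_{B\text{ regular}}e^{rb\dim W_B}.\tag{10}$$

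**Step 5: cancellation.** Take independent uniform words $q^1,\dots,q^k\in\mathcal W$, and put $\sigma_j=(q_j^1,\dots,q_j^k)\in\Sigma$. Then

$$\mathbb E_t\prod_\nu\Phi(F_\nu)=\mathbb E_{q^1,\dots,q^k}\prod_j\mathbb E_{t_j}\exp\Big(i\int_0^{t_j}\sigma_j\cdot F\Big).$$

Suppose $j$ is a site of a regular cell $B$ and $\sigma_j\notin V_B$. Then $\sigma_j\cdot F$ is monotone and exceeds $m$ in modulus throughout $B$. By van der Corput, the $j$th factor has modulus at most $4/(\delta m)$. Different cells are independent, so

$$\Big|\mathbb E_t\prod_\nu\Phi(F_\nu)\Big|\le\prod_{B\text{ regular}}\Big(p_B+\frac4{\delta m}\Big),\qquad p_B=\mathbb P(\sigma_j\in V_B\text{ for all sites }j\text{ of }B).\tag{11}$$

Call $\nu$ *active* in $B$ if the $\nu$th coordinate does not vanish identically on $W_B$. Let $n_B$ be the number of active indices. We claim that

$$p_B\le|\mathcal C|^{-\dim W_B}\qquad\text{and}\qquad p_B\le C_1/\sqrt{n_B},\tag{12}$$

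where $C_1$ depends only on $\mathcal C$.

The first bound is Odlyzko's argument [15]. On $V_B$, some $\dim W_B$ coordinates are linear functions of the others. So the corresponding words are determined on this cell by the remaining words.

For the second, choose $w\in W_B$ with $n_B$ nonzero entries, and a site $j$ where the words of $\mathcal C$ do not all agree. Apply Kolmogorov–Rogozin to the event $w\cdot\sigma_j=0$.

Define $\beta\in(0,1)$ by $e^{rb}=|\mathcal C|^{1-\beta}$. The first bound in (12) gives $p_Be^{rb\dim W_B}\le p_B^\beta$. By (10) and (11), the pattern contributes at most

$$e^{o(m)}\prod_{B\text{ regular}}\big(p_B^\beta+O(1/m)\big)\tag{13}$$

to the integral in (8).

**Step 6: many indices are active.** If $\nu$ is inactive in $B$, then $|F_\nu|=O(m)$ on $B$ by (9). On $\mathcal S'$, however, $\max_{[0,m]}|F_\nu|\ge\Lambda/\sqrt m$. By Remez, each $\nu$ is therefore active in at least a fraction

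$$a=\min\{1/2,\ (\varepsilon/8C_0)^2\}$$

of the cells. Since $n_B\le k$, at least a fraction $a/2$ of the cells have $n_B\ge ak/2$. All but $o(m)$ of these are regular. Combining (8), (12) and (13),

$$\mathbb E_t\|Z_1\|_\infty^k\le e^{rm+o(m)}\Big(\frac{C_1}{\sqrt{ak/2}}\Big)^{\beta am/(2b)}.$$

The constants $a$, $\beta$ and $C_1$ do not depend on $k$. A sufficiently large even $k$ gives (7). ∎

## 5. Proof of Theorem 1(b) and (c)

### The quadratic form

**Lemma 5.** Let $0<\alpha\kappa<r$. For every sufficiently large integer $K$ and all large integers $\ell$, there is an $r$-admissible form $Q$ on $\mathbb R^m$, $m=K\ell^2$, such that

$$Q\big(F(0),\dots,F(m-1)\big)\le e^{-2\alpha\ell}\|F\|_{L^2}^2\qquad(F\in\mathcal T_\ell).$$

*Proof.* Choose an even $\gamma\in C_c^\infty$ with $\gamma\ge0$, with $\gamma\ge\alpha$ on $[-\kappa\pi,\kappa\pi]$, and with $r_0=\frac1{2\pi}\int\gamma<r$. Put $g(\omega)=\ell\gamma(\ell\omega)$ on $[-\pi,\pi]$. Its Fourier coefficients are $g_j=\hat\gamma(j/\ell)/2\pi$, and $g_0=r_0$.

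Let $T_n$ be the $n\times n$ Toeplitz matrix with symbol $e^{2g}\ge1$. Let $Q$ have matrix $T_m^{-1}$, so that $Q\le\|\cdot\|^2$. For $v\in\mathbb R^m$, Parseval and Cauchy–Schwarz give

$$\Big|\sum_jv_jF(j)\Big|^2\le e^{-2\alpha\ell}\|F\|_{L^2}^2\,\langle T_mv,v\rangle.$$

This proves the stated bound. It remains to check (4).

Put $L_n=\log\det T_n$ and $D_n=L_{n+1}-L_n$. For the stationary Gaussian sequence with spectral density $e^{2g}$, the number $e^{D_n}$ is the conditional variance of one term given the $n$ preceding terms. By symmetry it is also the conditional variance given the $n$ following terms. By Szegő's theorem, $D_n$ decreases to $2r_0$. So $L_n-2r_0n$ increases, and the strong Szegő theorem identifies its limit:

$$L_n-2r_0n\le4\sum_{j\ge1}j|g_j|^2\le C_2\ell^2.\tag{14}$$

For $0\le a<m$, order the sites as $a,a+1,\dots,m-1,a-1,\dots,0$. The predecessors of $j$ form an interval adjacent to $j$. Its length $n(a,j)$ is $j-a$ if $a\le j$, and $m-1-j$ otherwise.

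Gram–Schmidt in this order gives $Q(F)=\|MF\|^2$, where $M$ is triangular with diagonal entries $e^{-D_{n(a,j)}/2}$. Let $M$ act on each component of a tuple, and let $\Pi$ project onto $\mathcal N$. Then $Q(F)\ge\|\Pi MF\|^2$, and $\Pi M|_{\mathcal N}$ is block triangular. Therefore

$$\log\det(Q|_{\mathcal N})\ge-\sum_jD_{n(a,j)}\dim W_j.$$

Average this over $a$. Since $nD_n\le L_n$, (14) gives, for each $j$,

$$\frac1m\sum_aD_{n(a,j)}\le\frac{L_{j+1}+L_{m-1-j}}m\le2r_0+\frac{2C_2}K\le2r.\qquad∎$$

### Good blocks

Fix rationals $\mu,\kappa,\alpha$ with $0<\alpha\kappa<H(\mu)$, and choose $r$ strictly between $\alpha\kappa$ and $H(\mu)$.

Let $\mathcal C$ consist of the words $(0,w)$, where $w$ runs over the rearrangements of one word in $\mathcal A^{b-1}$. By Stirling's formula and the continuity of $H$, we can arrange that $b\ge10$, that the common sum $S$ is at least $\mu b$, and that $\log|\mathcal C|>rb$. The initial zero leaves the sites $bl$ free for Lemma 3.

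Take $c_0$ from Lemma 3, and take $K\in b\mathbb N$ and $Q$ from Lemma 5. Put

$$C_0=e^2\kappa\pi\sqrt K+\alpha,\qquad\varepsilon=c_0/(2\sqrt K).$$

Divide $\mathbb Z$ into blocks of length $m=K\ell^2$. Call a block *good* if, after translating it to the origin, the conclusion of Proposition 4 holds for all $2^{m/b}$ choices of signs. This is a closed condition on the times in the block. For the random clock of part (c), it fails with probability at most $2^{m/b}e^{-m}\le e^{-0.9m}$.

### Encoding when all blocks are good

Let $\ell=\lfloor\lambda\rfloor$ and $f\in\mathcal B_\mu$. We proceed in four steps.

1. Lemma 3 gives the signs $s_l$.
2. Proposition 4 gives a word $c$ on each block.
3. Lemma 3, applied to the concatenation of these words, gives the signs $q_{bl}$ and the sequence $x$. On each block, $\|x\|\le\sqrt m\,e^{-c_0\lambda}\le e^{-\varepsilon\sqrt m}$.
4. Proposition 4 gives the remaining symbols $q_n\in\mathcal A$.

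The error (2) is then $-\sum_Ie_I$, summed over blocks $I$, where

$$e_I=\sum_{n\in I\setminus b\mathbb Z}(q_n-c_n)P(t_n)-\sum_{n\in I}x_nP'(n).$$

Translate $I$ to the origin. Words of $\mathcal W$ have equal sums, so $e_I$ is the functional in (5) evaluated at $F=P'$. For large $\lambda$ we have $\|F\|_{L^2},\|F\|_\infty\le1$.

Let $F_J$ be the Taylor polynomial of $F$ at $0$ of degree $J-1$. By Bernstein's inequality and the choice of $C_0$,

$$\sup_{[0,m]}|F-F_J|\le\frac{(\kappa\pi m/\ell)^J}{J!}\le e^{-J}\le e^{-\alpha\ell}.$$

Lemma 5 gives $Q(F_J)^{1/2}\le(1+\sqrt m)e^{-\alpha\ell}$. Applying (5) to $F_J$, and the trivial bound to $F-F_J$, we get

$$|e_I|\le Cm^2e^{-\alpha\ell}.$$

Fix $\eta>0$. Use this estimate for the blocks within distance $e^{\eta\lambda}$ of $t$. The other blocks contribute $O(e^{-\alpha\lambda})$ in total, because $\varphi$ is Schwartz. Since $\eta$ is arbitrary, the error is at most $e^{-(\alpha-o(1))\lambda}$, uniformly in $f$ and $t$.

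### One clock for all parameters

Enumerate the rational triples $(\mu,\kappa,\alpha)$. For each triple, consider the events that a block is bad, over all blocks and all $\ell$ above a threshold depending on the triple. Give an event involving $m$ sites the weight $e^{-m/2}$. Choose the thresholds so that the events involving any one site have total weight at most $1/5$.

For an event involving $m$ sites, the product of $(1-\text{weight})$ over all events sharing a site with it is at least $e^{-2m/5}$. Its probability is at most $e^{-m/2}e^{-2m/5}$. By the asymmetric Lovász local lemma, any finite family of these events can be avoided.

Goodness is a closed condition and $\prod_n[n,n+\delta]$ is compact, so one clock avoids them all. Rounding $\mu$ and $\kappa$ up to nearby rationals proves (b).

For (c), Borel–Cantelli shows that almost surely, for each triple and all large $\ell$, every block meeting $[-e^{0.8\ell^2},e^{0.8\ell^2}]$ is good. On bad blocks choose $c\in\mathcal W$ arbitrarily and take $q=c$. The estimate above uses goodness only within distance $e^{\eta\lambda}$ of $t$, so it holds for $|t|\le\lambda2^{\lambda^2}$. ∎

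## 6. Filters for the uniform clock: Theorem 2(b)–(d)

Write $\|h\|_W$ for the sum of the moduli of the Fourier coefficients of $h$. In one variable, Carlson's inequality states that

$$\|h\|_W\le|h_0|+C\|h\|_2^{1/2}\|h'\|_2^{1/2}.$$

Call a vector in $\mathbb Z^d$ positive if its last nonzero entry is positive. A *filter* is a real summable sequence with $h_0=1$ that is otherwise supported on positive vectors. We identify it with its Fourier series.

Say that $(R,A)$ is *attainable in dimension $d$* if, for all $\kappa>1$ and $\alpha<R/\kappa^d$, there are filters $h_\lambda$ such that

$$\limsup_{\lambda\to\infty}\|h_\lambda\|_W\le A,\qquad\|\chi(\lambda\omega)h_\lambda\|_W=O(e^{-\alpha\lambda^d})\tag{15}$$

for every smooth $\chi$ supported in $[-\kappa\pi,\kappa\pi]^d$.

**Lemma 6.** If $(R,A)$ is attainable and $A<L+1-\mu(L-1)$, then the exponent for $L$ equally spaced levels is at least $R$.

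*Proof.* This is the usual greedy rule. Let $q_n$ be a level nearest to $v_n=y(n)-\sum_{j>0}h_ju_{n-j}$, and put $u_n=v_n-q_n$. If the earlier states satisfy $|u|\le1/(L-1)$, then $|v_n|\le L/(L-1)$, so $|u_n|\le1/(L-1)$ as well.

Run this on finite boxes and pass to a limit. This gives $y-q=h*u$ on $\mathbb Z^d$ with $u$ bounded. If $\chi=1$ on the support of $\hat\varphi$, the error is at most $C\|\chi(\lambda\omega)h\|_W$. Let $\kappa\to1$. ∎

### A function with large real part on the band

Given $0<\beta<1/\kappa$, choose $B$ with $\kappa\pi<B<\pi/\beta$, and a small $\eta>0$. Let $a=e^{-(\eta+is)/\lambda}$, with $s$ uniform on $[-B,B]$, and put

$$w(z)=\mathbb E\,\frac{1+az}{1-az}.$$

This function is analytic with positive real part in $|z|<e^{\eta/\lambda}$. It has real coefficients, and $w(0)=1$. Locally uniformly for $\operatorname{Re}\zeta<\eta$,

$$\lambda^{-1}w(e^{\zeta/\lambda})\to\frac1B\int_{-B}^B\frac{ds}{\eta+is-\zeta}.$$

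The real part of the limit is a Poisson integral. As $\eta\to0$, it tends to $\pi/B>\beta$ uniformly within distance $\eta/2$ of $i[-\kappa\pi,\kappa\pi]$. So, for small $\eta$ and large $\lambda$,

$$\operatorname{Re}w\ge\beta\lambda\quad\text{within distance }\eta/(4\lambda)\text{ of the arc }\{e^{i\omega}:|\omega|\le\kappa\pi/\lambda\}.\tag{16}$$

### Proof of (b)

For $R\ge1$, put

$$h(z)=(1-z)^2e^{R(1-w(z))}.\tag{17}$$

Then $h(0)=1$, and $h=O(e^{-\beta R\lambda})$ on the set in (16). Cauchy's estimate and Carlson's inequality give the second condition in (15).

On the unit circle, $|1-z|^2|w'(z)|$ is bounded uniformly in $\lambda$ and tends to $2$ for $z\ne1$. By bounded convergence, for large $\lambda$,

$$\Big(\sum_j(1+j)^2h_j^2\Big)^{1/2}\le\|h\|_2+\|h'\|_2\le11Re^R.\tag{18}$$

Thus $(R,CRe^R)$ is attainable in dimension one, with $C$ absolute. Apply Lemma 6 with $R=\log L-\log\log L-C_\mu$. ∎

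### Proof of (c)

We start from a theta-function filter, following Güntürk's work on power series with $\pm1$ coefficients [9]. With $v=\pi/\sqrt\sigma$, let

$$h(z)=1-\frac{\sinh v}v\sum_{j\in\mathbb Z}\frac{(-1)^jz^{1+\sigma j^2}}{1+\sigma j^2}.$$

The partial fraction expansions of $1/\sinh$ and $\coth$ give $h(1)=0$ and $\|h\|_W=1+\cosh v<3-\mu$. By Poisson summation,

$$h'(e^{-s})=-\frac{\sinh v}v\sqrt{\frac\pi{\sigma s}}\sum_{j\in\mathbb Z}e^{-\pi^2(j+1/2)^2/(\sigma s)}.$$

Put $R=\pi^2/(8\sigma)$ and $\zeta=(1+z)/(1-z)$. Then $h(z)e^{R\zeta}$ is bounded on the positive real and imaginary $\zeta$-axes. By Phragmén–Lindelöf in the two quadrants, it is bounded for $\operatorname{Re}\zeta>0$.

Now put $\psi=(w-1)/(w+1)$ and $h_\lambda=h\circ\psi$. Then $h_\lambda(0)=1$ and $|h_\lambda|\le Ce^{-R\operatorname{Re}w}$, which gives the second condition in (15). It remains to show that $\|h_\lambda-h\|_W\to0$.

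For $z=e^{i\omega}$ with $|\omega|\le\pi$, put $D=|\omega|+1/\lambda$, $U=(1+w)/2$ and $a_0=\mathbb Ea$. With constants independent of $\lambda$,

$$|1-az|\asymp|1-a_0z|\asymp D,\qquad1-a_0\asymp\lambda^{-1},\qquad\operatorname{Re}w\asymp\lambda^{-1}D^{-2},\qquad|U|\asymp D^{-1}.$$

For the lower bound on $|U|$, use the real part when $\lambda D$ is bounded, and $U=(1-z)^{-1}(1+O(1/(\lambda D)))$ otherwise. It follows that $1-|\psi|^2=\operatorname{Re}w/|U|^2\asymp1/\lambda$. Moreover,

$$\frac{\psi(z)}z-a_0=\frac z{(1-a_0z)U}\,\mathbb E\frac{(a-a_0)^2}{1-az}.$$

This is $O(\lambda^{-2}D^{-1})$, and its derivative is $O(\lambda^{-2}D^{-2})$. The corresponding $L^2$ norms are $O(\lambda^{-3/2})$ and $O(\lambda^{-1/2})$.

The function $(\psi/z)^j-a_0^j$ vanishes at $0$, and $|\psi|,a_0\le1-c/\lambda$. Carlson's inequality therefore gives

$$\|\psi^j-z^j\|_W\le1-a_0^j+C(j/\lambda)e^{-cj/\lambda}.$$

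This is uniformly bounded and tends to $0$ for each $j$. Dominated convergence gives $\|h\circ\psi-h\|_W\to0$, and Lemma 6 applies.

For $\sigma=6$ we have $\cosh v<1.942$ and $R=\pi^2/48>0.296\log2$. ∎

### Proof of (d)

We show that attainability passes from dimension $d$ to dimension $d+1$.

Given $0<\alpha<R/\kappa^{d+1}$, choose $\kappa'>\kappa$, $\beta<1/\kappa$ and $\alpha_1<\alpha_2<R/\kappa'^d$ with $\alpha<\alpha_1\beta$. Let $h$ be the $d$-dimensional filter for $(\kappa',\alpha_2)$. Let $\chi_0$ be smooth, real and even, equal to $1$ on $[-\kappa\pi,\kappa\pi]^d$, and supported in $[-\kappa'\pi,\kappa'\pi]^d$. Put

$$g=e^{\alpha_1\lambda^d(1-w)},\qquad\tilde h(\omega,\omega_{d+1})=h(\omega)\Big[1+\chi_0(\lambda\omega)\big(g(e^{i\omega_{d+1}})-1\big)\Big].$$

Since $g(0)=1$, all new terms have positive last index, so $\tilde h$ is a filter. Cauchy's estimate gives $\|g\|_W\le C\lambda e^{\alpha_1\lambda^d}$. Hence

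$$\|\tilde h-h\|_W\le C\lambda e^{(\alpha_1-\alpha_2)\lambda^d}\to0.$$

On the band, $\tilde h=hg$. On the set in (16), $|g|\le e^{\alpha_1\lambda^d(1-\beta\lambda)}$. By Cauchy's estimates and $\alpha<\alpha_1\beta$, we get $\|\chi(\lambda\,\cdot)g\|_W=O(e^{-\alpha\lambda^{d+1}})$. This proves (15) for $\tilde h$. ∎

## 7. Large amplitude: Theorem 2(a)

When $\mu$ is near $1$, most of the available entropy lies in the positions of the rare minority symbols. We apply noise shaping to those positions. This requires a version of the filter (17) that adapts to moving nodes.

**Lemma 7.** There are absolute constants $C$ and $0<\eta_0\le1/8$ with the following property. Fix $R\ge1$ and $0<\beta<1/\kappa$. For large $\lambda$ there are $\Omega_j\ge0$ with $\sum_{j\ge0}\Omega_j\le CRe^R$ such that, for any real nodes with $u_0=0$ and $|u_j-j|\le2\eta_0$, there are reals $d_j$ with $d_0=1$, $|d_j|\le\Omega_j$, and

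$$\Big|\sum_{j\ge0}d_jF(u_j)\Big|\le C'\lambda e^{-\beta R\lambda}\int\frac{|F(s+i)|}{(1+|s|)^{7/4}}\,ds\qquad(F\in\mathcal T_\lambda).$$

The constant $C'$ depends only on $R$, $\beta$ and $\kappa$.

*Proof.* With $h$ from (17), put

$$G(z)=\sum_{j\ge0}\frac{h_j}{z-j},\qquad\Gamma(z)=\prod_{j\ge1}\frac{1-z/j}{1-z/u_j}.$$

The $j$th factor of $\Gamma$ equals $1-\frac{(u_j-j)z}{j(u_j-z)}$. So the product of the factors with $|u_j-z|\ge1/4$ has modulus at most $(2+|z|)^{C\eta_0}$. Choose $\eta_0$ to make this exponent at most $1/4$.

The function $G\Gamma$ has at most simple poles, located at the $u_j$. Let $d_j$ be the residues. Then $d_0=1$. For $j\ge1$, put $v=u_j-j$ and interpret $vG(j+v)$ as $h_j$ when $v=0$. We have

$$|d_j|\le Cj^{1/4}|vG(j+v)|\le Cj^{1/4}\Big(|h^*_j|+\sum_n\frac{|h_n|}{1+(j-n)^2}\Big)=:\Omega_j,$$

where $h^*_j=\sum_{n\ne j}h_n/(j-n)$. Put $\Omega_0=1$. Since $\sum h_n=0$,

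$$jh_j^*=\sum_{n\ne j}\frac{nh_n}{j-n}-h_j.$$

Hilbert's inequality and (18) give $\|(jh_j^*)\|_{\ell^2}\le CRe^R$. Cauchy–Schwarz now gives $\sum\Omega_j\le CRe^R$.

By the residue theorem and symmetry, $|\sum d_jF(u_j)|\le|\int_{\operatorname{Im}z=1}FG\Gamma|$. In the upper half-plane,

$$G(z)=-i\int_0^\infty h(e^{-i\omega})e^{i\omega z}\,d\omega.$$

Put $\theta=\kappa\pi/\lambda$. Split this integral as $G_0+G_1$ by a smooth cutoff that equals $1$ on $[0,\theta]$ and vanishes beyond $\theta+\eta/(8\lambda)$. Since $h$ has a double zero at $1$, two integrations by parts and (16) give

$$|G_0(z)|\le C'\lambda e^{-\beta R\lambda}|z|^{-2}.$$

On the line $\operatorname{Im}z=Y$, we have $G_1=O(e^{-\theta Y}/Y)$ and $F=O(e^{\theta Y}|z|^{-2})$. Shifting the line upward shows that $\int FG_1\Gamma=0$. The term with $G_0$ gives the stated bound. ∎

*Proof of Theorem 2(a).* Put $M=\lceil1/p\rceil+1$, $M'=\lfloor M/2\rfloor$, $b=M^2$ and $S=b-1-2M$. Then $S\ge\mu b$. Take the signs $s_l$ from Lemma 3.

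In cell $l$, set $c_{bl}=0$, set $c_n=-s_l$ for $n\equiv M'\pmod M$, and set $c_n=s_l$ elsewhere. The cell sum is $s_lS$. Lemma 3 fills the sites $bl$ and leaves the error $\sum x_nP'(n)$.

Put $\lambda'=\lambda/M$ and $\tilde P(u)=P(Mu+M')$, so that $\tilde P\in\mathcal T_{\lambda'}$. By (3), the error equals $2\sum_jx_j'\tilde P'(j)$, where $x'$ is independent of $P$ and $\|x'\|_\infty=o(1)$.

Let $\epsilon_j$ be the minority symbol at $Mj+M'$. Move it to $M(j+\xi_j)+M'$, where $\xi_j\in M^{-1}\mathbb Z$ and $|\xi_j|\le\eta_0$. These moves do not interfere with one another or with the sites $bl$. They add $2\Psi(\xi)$ to the reconstruction, where

$$\Psi(\xi)=\sum_j\epsilon_j\big[\tilde P(j+\xi_j)-\tilde P(j)\big].$$

*A real solution.* For real $\xi$, (3) gives $\Psi(\xi)=\sum_n(\epsilon_n\xi_n+\mathcal R_n(\xi))\tilde P'(n)$, where

$$\mathcal R_n(\xi)=\sum_j\epsilon_j\int_0^{\xi_j}\big[\Theta_{\lambda'}(j+u-n)-\Theta_{\lambda'}(j-n)\big]\,du.$$

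On the unit ball of $\ell^\infty$, the map $\mathcal R$ has Lipschitz constant $O(1/\lambda')$, and $\mathcal R(0)=0$. The contraction principle gives a real $\xi$ with $\|\xi\|_\infty=o(1)$ that cancels the error exactly, for every $P$.

*Rounding.* Take $R=\log M-\log\log M-C$, with $C$ so large that Lemma 7, applied with $\lambda'$, gives $\sum\Omega_j\le\eta_0M/2$.

Treat $j=-N,-N+1,\dots$ in turn. Move $\xi_j$ to a nearest multiple of $1/M$ in $k$ equal steps $\Delta$, so that $|\Delta|\le1/(Mk)$. At each step, apply Lemma 7 to the current nodes $u_n=n+\xi_{j+n}-\xi_j$, and add $\epsilon_j\epsilon_{j+n}d_n\Delta$ to $\xi_{j+n}$ for all $n\ge0$.

Each coordinate moves by at most $\sum\Omega_n/M\le\eta_0/2$ in total. So $\|\xi\|_\infty\le\eta_0$ throughout, and the lemma always applies. One step changes $\Psi$ by

$$\epsilon_j\Delta\sum_nd_n\tilde P'(j+\xi_j+u_n)+O\Big(\Delta^2\sum_n\Omega_n^2\sup_{|u-j-n|\le1}|\tilde P''(u)|\Big).$$

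Sum this over all steps and all $j$, using the summability of the weight $(1+|s|)^{-7/4}$. The total change is

$$O(\lambda'e^{-\beta R\lambda'})+O(1/k),$$

uniformly in $t$ and $N$. Take $k\ge e^{R\lambda'}$, and let $N\to\infty$ along a subsequence. The limit has every $\xi_j\in M^{-1}\mathbb Z$ and gives error $O(\lambda e^{-\beta R\lambda/M})$.

Letting $\kappa$ and $\beta$ tend to $1$, we obtain

$$\rho_{\mathbb Z}(\mu)\ge R/M=p\big(\log\tfrac1p-\log\log\tfrac1p-O(1)\big).$$

Since $H(\mu)=p\log\frac1p+O(p)$, Theorem 1(a) shows that $\rho_{\mathbb Z}(\mu)/H(\mu)\to1$. ∎
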